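\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title{Unavoidable chromatic patterns\\ by counting two-colored paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $t$ be a positive integer. A $2$-edge-colored $K_{2t}$ is of type $A$ if one color forms a $K_t$, and of type $B$ if one color forms a $K_{t,t}$. Caro, Hansberg and Montejano proved that one of these patterns appears in every $2$-coloring of $E(K_n)$ with at least $Cn^{2-1/m}$ edges of each color, where $C$ and $m$ depend only on $t$. From this they derived a characterization of omnitonal graphs. We give a short proof of their theorem, with $m=t$, by bounding the number of red-blue paths of length two from above and from below. The proof quotes only Ramsey's theorem and needs no case analysis. A small modification shows that one can take $C=48$ for every $t$.
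\end{abstract}

\section{Introduction and problem setting}

This paper is about the non-monochromatic patterns that a $2$-coloring of $E(K_n)$ must contain once both colors are used often enough. Bollob\'as conjectured, and Cutler and Mont\'agh \cite{CuMo} proved, that a fixed positive proportion of edges in each color forces one of two explicit patterns when $n$ is large. Fox and Sudakov \cite{FoSu} gave a simpler proof with better bounds. Caro, Hansberg and Montejano \cite{CHM} stated and proved the Tur\'an-type form of this result, in which a subquadratic number of edges of each color is enough, and based their structural theory of balanceable and omnitonal graphs on it. Our purpose is to give a simpler proof of their theorem.

\subsection{Notation}

We write $V=V(K_n)$ and describe a $2$-coloring as $E(K_n)=E(R)\cup E(B)$, where $R$ is the red graph and $B$ the blue graph. These graphs have $e(R)$ and $e(B)$ edges, and a vertex $v$ has degrees $d_R(v)$ and $d_B(v)$ in them. In a graph $G$, the subgraph induced by a vertex set $W$ is $G[W]$, and $e(X,Y)$ counts the edges between the parts of a partition $V(G)=X\cup Y$. A part may be empty.

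The Ramsey number $R(K_t,K_t)$ is the least $q$ such that every $2$-coloring of $E(K_q)$ contains a monochromatic $K_t$. The main proof uses only that it is finite. In Section~\ref{sec:abs} we also use the bound $R(K_t,K_t)\le 4^t$ of Erd\H{o}s and Szekeres \cite{ErSz}.

\subsection{Problem setting}

A $2$-edge-colored $K_{2t}$ is of \emph{type $A$} if the edges of one color form a $K_t$, and of \emph{type $B$} if the edges of one color form a $K_{t,t}$. The theorem in question \cite[Theorem 2.1]{CHM} reads as follows.

\begin{quote}
\emph{For every positive integer $t$ there are a positive integer $m=m(t)$ and a function $\varphi(n,t)=\mathcal{O}(n^{2-1/m})$ such that, for large $n$, every $2$-coloring of $E(K_n)$ with $\min\{e(R),e(B)\}\ge\varphi(n,t)$ contains a $K_{2t}$ of type $A$ or of type $B$.}
\end{quote}

Gir\~ao and Narayanan \cite{GiNa} showed that $m=t$ is admissible. They also showed that, for $t\ge3$, this is optimal if ${\rm ex}(n,K_{t,t})=\Omega(n^{2-1/t})$, as is conjectured.

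\subsection{Results}

In Section~\ref{sec:main} we prove the theorem with $m=t$ and for every $n$. In Section~\ref{sec:abs} we make the multiplicative constant independent of $t$, which to our knowledge is new. Section~\ref{sec:ot} recalls how the characterization of omnitonal graphs follows.

The short proofs known so far take one of two routes. The first is that of \cite{CHM}. It applies the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} in each color and then Ramsey's theorem in each of the four vertex classes obtained. In the case that remains, it applies the Zarankiewicz bound between a red clique and a blue clique. Related arguments for dense colorings are sketched in \cite{BLM,CGK}. The proofs of the case $m=t$ in \cite{BHMM,CHM2} follow the same plan, with the dependent random choice lemma as the first step. All of these proofs are brief because they quote an extremal theorem for bipartite graphs in addition to Ramsey's theorem.

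The second route is that of Fox and Sudakov \cite{FoSu}, and it is the closest to ours. A first lemma finds many vertices whose degrees in both colors exceed a threshold. A second lemma applies dependent random choice to these vertices, in both colors at once. Their bound amounts to $m=2t+1$.

We take from \cite{FoSu} the observation $(*)$ below, the intersection of red and blue common neighborhoods, and the deletion of one vertex from each offending $t$-set. What changes is that we select no vertices and set no thresholds. Every vertex is counted with weight $d_R(v)d_B(v)$. The first lemma of \cite{FoSu} is then replaced by a one-line inequality, and the second by a single double count. The whole argument is about as long as the usual proof of the K\H{o}v\'ari--S\'os--Tur\'an theorem, which it does not use, and it yields $m=t$ at no extra cost.

\section{Structural results}

\subsection{The unavoidable patterns}\label{sec:main}

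\begin{theorem}\label{thm:main}
Let $n$ and $t$ be positive integers and let $q=R(K_t,K_t)$. Every coloring $E(K_n)=E(R)\cup E(B)$ with $\min\{e(R),e(B)\}\ge 3q\,n^{2-1/t}$ contains a $K_{2t}$ of type $A$ or of type $B$.
\end{theorem}

\begin{proof}
The hypothesis forces $n\ge2$, and a single edge settles the case $t=1$. So let $t\ge2$, and suppose that neither pattern occurs. Then
\begin{itemize}
\item[$(*)$] \emph{for each monochromatic $K_t$, fewer than $q$ vertices are joined to all of it in the opposite color.}
\end{itemize}
Indeed, $q$ such vertices would contain a second monochromatic $K_t$, and the two cliques together would be of type $A$ or $B$. We estimate in two ways the number
\[
N=\sum_{v\in V}d_R(v)\,d_B(v)
\]
of paths consisting of one red and one blue edge.

\medskip\noindent
\emph{Upper bound.} For $U\subseteq V$, let $k(U)$ be the number of monochromatic copies of $K_t$ in $U$. Deleting one vertex from each of them leaves fewer than $q$ vertices, so
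\begin{equation}\label{eq:del}
|U|\le q-1+k(U).
\end{equation}
For each sequence $s=(x_1,\dots,x_t,y_1,\dots,y_t)\in V^{2t}$, let $U_s$ be the set of vertices joined in red to every $x_i$ and in blue to every $y_i$. A vertex $v$ lies in $U_s$ for exactly $(d_R(v)d_B(v))^t$ sequences. A monochromatic $K_t$ lies in $U_s$ for at most $q^tn^t$ sequences, since $(*)$ restricts each $y_i$ if the clique is red and each $x_i$ if it is blue. Summing (\ref{eq:del}) over the sets $U_s$ gives
\begin{equation}\label{eq:sum}
\sum_{v\in V}\bigl(d_R(v)d_B(v)\bigr)^t\le (q-1)n^{2t}+\binom nt q^tn^t<q^tn^{2t},
\end{equation}
because $q\le q^t/2$ and $\binom nt\le n^t/2$. By convexity the left side is at least $n(N/n)^t$. Hence $N/n<q\,n^{2-1/t}$.

\medskip\noindent
\emph{Lower bound.} Split the sum below according to whether $u=v$, $uv$ is blue, or $uv$ is red. Bounding $d_B(v)$ by $n-1$ in the second part and $d_R(u)$ by $n-1$ in the third, we get
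\[
4e(R)e(B)=\sum_{(u,v)\in V^2}d_R(u)\,d_B(v)\le N+(n-1)N+(n-1)N\le 3(n-1)N.
\]
The larger color class has at least $n(n-1)/4$ edges, so
\begin{equation}\label{eq:low}
\min\{e(R),e(B)\}\le 3N/n.
\end{equation}

The two bounds give $\min\{e(R),e(B)\}<3q\,n^{2-1/t}$, a contradiction.
\end{proof}

This proves the theorem of \cite{CHM}, with $m=t$ and $\varphi(n,t)=3R(K_t,K_t)\,n^{2-1/t}$.

\begin{remark}
The lower bound is a slightly weaker form of de Caen's inequality for the sum of the squared degrees of a graph \cite{dC}, which is equivalent to $N\ge 2e(R)e(B)/(n-1)$. Red-blue paths of length two are also counted in \cite[Section 3]{BLM}, in order to find asymmetric patterns in dense colorings.
\end{remark}

\subsection{An absolute constant}\label{sec:abs}

Inequality (\ref{eq:del}) is wasteful for large sets. The standard remedy, familiar from the probabilistic proof of the crossing lemma, is to apply it to a random subset.

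\begin{theorem}\label{thm:abs}
Let $n$ and $t$ be positive integers. Every coloring $E(K_n)=E(R)\cup E(B)$ with $\min\{e(R),e(B)\}\ge 48\,n^{2-1/t}$ contains a $K_{2t}$ of type $A$ or of type $B$.
\end{theorem}

\begin{proof}
As before, let $t\ge 2$ and suppose that neither pattern occurs. Given $U\subseteq V$, keep each of its vertices independently with probability $1/q$. Applying (\ref{eq:del}) to the set kept and taking expectations yields
\[
\frac{|U|}{q}\le q-1+\frac{k(U)}{q^t}.
\]
Summing this over the sets $U_s$, we obtain in place of (\ref{eq:sum})
\[
\frac1q\sum_{v\in V}\bigl(d_R(v)d_B(v)\bigr)^t\le (q-1)n^{2t}+\binom nt n^t<q\,n^{2t}.
\]
By convexity and $q\le4^t$, it follows that $N/n<q^{2/t}n^{2-1/t}\le16\,n^{2-1/t}$. Now (\ref{eq:low}) contradicts the hypothesis.
\end{proof}

For dense colorings, this improves the sufficient condition $n\ge(16/\varepsilon)^{2t+1}$ of \cite{FoSu}.

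\begin{corollary}
Let $0<\varepsilon\le1/2$ and $n\ge(100/\varepsilon)^t$. Every $2$-coloring of $E(K_n)$ with at least $\varepsilon\binom n2$ edges of each color contains a $K_{2t}$ of type $A$ or of type $B$.
\end{corollary}

\begin{proof}
Since $n\ge 200$, we have $48\,n^{2-1/t}\le0.48\,\varepsilon n^2\le\varepsilon\binom n2$.
\end{proof}

\subsection{Characterization of omnitonal graphs}\label{sec:ot}

For completeness we deduce the principal application made in \cite{CHM}. The deduction is the one given there, with the required balanced colorings written out.

\begin{defi}
For a graph $G$, let ${\rm ot}(n,G)$ be the least non-negative integer $h<\lfloor\frac12\binom n2\rfloor$, if there is one, with the following property: whenever $\min\{e(R),e(B)\}>h$ and $0\le r\le e(G)$, some copy of $G$ in $K_n$ has exactly $r$ red edges. The graph $G$ is \emph{omnitonal} if ${\rm ot}(n,G)$ exists for all large $n$.
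\end{defi}

The restriction on $h$, implicit in \cite{CHM}, keeps the property from holding vacuously.

\begin{theorem}
A graph $G$ on $t$ vertices is omnitonal if and only if each integer $r$ with $0\le r\le e(G)$ equals $e(G[W])$ for some $W\subseteq V(G)$ and equals $e(X,Y)$ for some partition $V(G)=X\cup Y$. In that case $G$ is bipartite and ${\rm ot}(n,G)\le48\,n^{2-1/t}$ for all large $n$.
\end{theorem}

\begin{proof}
Suppose that the sets and partitions exist. The value $r=e(G)$ shows that $G$ is bipartite. By Theorem~\ref{thm:abs}, a coloring with at least $48\,n^{2-1/t}$ edges of each color contains a $K_{2t}$ in which one color $c$ forms a $K_t$ or a $K_{t,t}$. In the first case, embed $W$ in that $K_t$ and the rest of $G$ in the other $t$ vertices. In the second, embed $X$ and $Y$ in the two sides of the $K_{t,t}$. This gives a copy of $G$ with any prescribed number of edges of color $c$, and therefore with any prescribed number of red edges. As $48\,n^{2-1/t}=o(n^2)$, the graph $G$ is omnitonal and the bound holds.

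Conversely, let $G$ be omnitonal. If the red graph is a clique, a copy of $G$ with $r$ red edges provides a set $W$. If the red graph is a spanning complete bipartite graph, such a copy provides a partition $X\cup Y$. It therefore suffices to find arbitrarily large colorings of both kinds with $e(R)=e(B)$.

For the second kind, take $n=j^2$ and parts of sizes $\binom j2$ and $\binom{j+1}2$, whose product is $\frac12\binom n2$. For the first kind we need $\binom p2=\frac12\binom n2$. With $a=2n-1$ and $b=2p-1$, this reads $a^2-2b^2=-1$. Starting from $(7,5)$, the map $(a,b)\mapsto(3a+4b,\,2a+3b)$ produces infinitely many solutions in odd positive integers.
\end{proof}

\section{Open problems and further research}

We have not tried to optimize the constant in Theorem~\ref{thm:abs}. A factor of $16$ in it comes from the bound on $R(K_t,K_t)$.

\begin{problem}
Determine the infimum of the constants that can replace $48$ in Theorem~\ref{thm:abs} for all $n$ and $t$.
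\end{problem}

It is conjectured in \cite{BHMM} that the exponent $2-1/t$ also suffices for the unavoidable patterns in three or more colors. Our proof does not extend directly, because such a coloring can be dense in every color although no vertex meets all the colors.

\begin{problem}
Is there a count that can play the role of $N$ for three or more colors?
\end{problem}

\end{document}
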